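# A short proof of the oracle inequality for Poisson compressed sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raginsky, Willett, Harmany and Marcia proved an oracle inequality for penalized maximum likelihood from Poisson counts taken through a random 0/1 mask. Their proof rests on a generic chaining theorem. We give a complete proof of about a page, whose only non-elementary input is Hoeffding's lemma. A union bound over one explicit finite set and a variance computation replace the chaining theorem. No covering argument or restricted isometry property is needed. The proof also removes from the bound a factor equal to the number of measurements.

## 1. The theorem

Norms are Euclidean and logarithms are natural unless marked otherwise. Fix integers $1\le N\le m$, an intensity $I>0$, and $p\in(0,1)$. Put $\sigma^2=p(1-p)$.

Let $B$ be an $N\times m$ matrix with independent entries, each equal to $0$ with probability $p$ and to $1$ otherwise. The sensing matrix is $A=B/N$.

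Let $\Delta=\{f\in\mathbb R_+^m:\sum_j f_j=I\}$. Before drawing $A$, fix a signal $f^*\in\Delta$, a nonempty countable set $\Gamma\subset\Delta$, and a penalty $\operatorname{pen}:\Gamma\to[0,\infty)$ satisfying Kraft's inequality
$$\sum_{f\in\Gamma}e^{-\operatorname{pen}(f)}\le1 .$$

Let $P_f$ be the law of $N$ independent Poisson variables with mean vector $Af$. We observe $y\sim P_{f^*}$ and choose
$$\hat f\in\operatorname*{arg\,min}_{f\in\Gamma}\big[-\log P_f(y)+2\operatorname{pen}(f)\big].$$
The risk and the penalized risk are
$$R(f)=\frac{\|f-f^*\|^2}{I^2},\qquad R^*(f)=R(f)+\frac{2\operatorname{pen}(f)}{I}.$$
Only finitely many candidates have penalty below any given level, so $\hat f$ and $\min_\Gamma R^*$ exist. Two probability vectors are at squared distance at most $2$, so $R\le2$ on $\Delta$.

The main theorem of [1] is the following. In it, $\zeta_p^2=3/(2\sigma^2)$ for $p\ne1/2$, and $\zeta_{1/2}=1$.

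**Theorem A** ([1, Theorem 2]). *There are an absolute constant $c_2$ and a constant $K=K(p)>0$ for which the following holds with probability at least $1-me^{-KN}$ over $A$. If $(Af)_i\ge cI/N$ for all $i$ and all $f\in\Gamma$, where $0<c<1$, then*
$$\mathbb E_yR(\hat f)\le N\max\Big(\frac{24}{c},\frac{16}{\sigma^2}\Big)\min_{\Gamma}R^*+\frac{2c_2^2\zeta_p^4\log(c_2\zeta_p^4m/N)}{N}.$$

In [1] the minimum is taken over the elements of all subsets of $\Gamma$ of size at most $2^{N/(c_4\zeta_p^4)}$, with $c_4>0$ absolute. Singletons qualify, so this is the same minimum.

We prove a stronger statement. Set
$$n=\frac{\sigma^4N}{40},\qquad \delta=\frac{12\log(m/n)}{n}.$$
Since $\sigma^2\le1/4$, we have $m/n\ge640$.

**Theorem 1.** *Fix $g\in\Gamma$. The following holds with probability at least $1-e^{-n}$ over $A$. For every $c>0$ such that*
$$(Ag)_i\ge cI/N\quad\text{for each nonzero row } i \text{ of } A,\tag{P}$$
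*we have*
$$\mathbb E_yR(\hat f)\le\frac{12}{c}R(g)+\frac{16\operatorname{pen}(g)}{\sigma^2I}+\delta .$$

Condition (P) holds for every realization of $A$ if all coordinates of $g$ are at least $cI$. Section 4 deduces Theorem A and the rate for compressible signals [1, Theorem 3].

## 2. Previous work and what is new

The likelihood part of the proof in [1] is the argument of Barron, Cover and Li [2, 3]. It bounds the error in $A\hat f$. The difficult part is to convert this into an error bound for $\hat f$, although $A$ has a large kernel and $\Gamma$ is arbitrary. For that, [1] imports a lower isometry bound on the whole $\ell_1$ ball, proved by Mendelson, Pajor and Tomczak-Jaegermann with generic chaining [4].

Jiang, Raskutti and Willett [5] later obtained bounds without the factor $N$. They treat exactly sparse signals, assume the restricted isometry property, and use matrices with entries bounded away from zero. Li and Raskutti [6] treat $\ell_q$-sparse signals with an $\ell_1$-penalized estimator. These results do not cover an arbitrary pair $(\Gamma,\operatorname{pen})$, and I know of no later proof of Theorem A itself.

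The simplest proof that I can assemble from existing results replaces [4] by three steps.

1. Prove concentration for one fixed vector, as in the Johnson–Lindenstrauss lemma [7].
2. Extend it to all sparse vectors. This requires constructing nets of the coordinate spheres by a volume argument, taking a union bound, and passing from the nets to the spheres [8, 9].
3. Pass from sparse vectors to the $\ell_1$ ball. This uses either a decomposition into sparse pieces [9] or the transfer lemma of Oliveira [10] and Lecué–Mendelson [11], which is based on Maurey's sampling method [12].

In [11], steps 1 and 2 are replaced by small-ball estimates and VC theory.

**The simplification is to omit step 2.** Maurey's sampling only ever produces averages of $k$ vertices of the simplex. These form a finite set, to which step 1 applies directly by a union bound. The same set contains the vertices, so it also controls the sampling variance. Adding one more point handles the comparison signal $g$. The random matrix is therefore needed only on this finite set.

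The tools are classical. Proving an inequality on $k$-term averages and then averaging it is a device used by Lecué for convex aggregation [13]; related uses of sampling appear in [14, 15]. Lemma 2 below is a standard estimate, and Lemma 4 is the argument of [2, 3]. Both are proved here in full. The contribution is the resulting short proof of Theorem A, with its leading constant divided by $2N$ and without the factor $m$ in the failure probability.

## 3. Proof of Theorem 1

We use Hoeffding's lemma [16]: a centered random variable $\xi$ with values in an interval of length $\ell$ satisfies $\mathbb Ee^{t\xi}\le e^{t^2\ell^2/8}$ for all real $t$.

Put
$$M=\frac{B-\mathbb EB}{\sigma\sqrt N},\qquad x_f=\frac{f-f^*}{I},$$
so that $R(f)=\|x_f\|^2$. Say that $M$ *preserves* $x$ if
$$\tfrac12\|x\|^2\le\|Mx\|^2\le\tfrac32\|x\|^2 .$$

**Lemma 2 (one vector).** *For each fixed $x\in\mathbb R^m$, the probability that $M$ does not preserve $x$ is at most $2e^{-5n}$.*

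*Proof.* Assume $\|x\|=1$. The coordinates $X_1,\dots,X_N$ of $(B-\mathbb EB)x$ are independent. They satisfy $\mathbb EX_i^2=\sigma^2$ and, by Hoeffding's lemma, $\mathbb Ee^{tX_i}\le e^{t^2/8}$. If $G$ is an independent standard Gaussian, then
$$\mathbb Ee^{X_i^2}=\mathbb Ee^{\sqrt2\,GX_i}\le\mathbb Ee^{G^2/4}=\sqrt2 .$$
For $|s|\le1$ and $z\ge0$, the power series gives $e^{sz}\le1+sz+s^2(e^z-1)$. Hence
$$\mathbb Ee^{sX_i^2}\le 1+s\sigma^2+s^2/2\le e^{s\sigma^2+s^2/2}.$$
If $M$ does not preserve $x$, then $s\sum_i(X_i^2-\sigma^2)>Ns^2$ for one of the two values $s=\pm\sigma^2/2$. By the exponential Markov inequality, each of these events has probability at most $e^{-Ns^2/2}=e^{-5n}$. ∎

**Lemma 3 (averaging).** *Let $T_k$ be the set of averages of $k$ of the vectors $v_1,\dots,v_m$, with repetitions allowed. If $M$ preserves every point of $T_k$, then every $x\in\operatorname{conv}\{v_1,\dots,v_m\}$ satisfies*
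$$\|x\|^2\le2\|Mx\|^2+\frac3k\max_j\|v_j\|^2 .$$

*Proof.* Fix $M$ and $x$. Let $V_1,\dots,V_k$ be i.i.d. with values in $\{v_1,\dots,v_m\}$ and mean $x$, and let $\bar V$ be their average. Both $\bar V$ and $V_1$ always lie in $T_k$. Therefore
$$\|x\|^2\le\mathbb E\|\bar V\|^2\le2\,\mathbb E\|M\bar V\|^2\le2\|Mx\|^2+\frac2k\,\mathbb E\|MV_1\|^2\le2\|Mx\|^2+\frac3k\,\mathbb E\|V_1\|^2 .$$
The third inequality holds because averaging $k$ independent copies divides the variance by $k$. ∎

**Lemma 4 (likelihood).** *For every realization of $A$ satisfying* (P),
$$\mathbb E_y\|Mx_{\hat f}\|^2\le\frac4c\|Mx_g\|^2+\frac{8\operatorname{pen}(g)}{\sigma^2I}.$$

*Proof.* The coordinates of $x_f$ sum to zero, so $(\mathbb EB)x_f=0$ and
$$Q(f):=\frac NI\|Af-Af^*\|^2=\sigma^2I\,\|Mx_f\|^2 .$$
Write $\lambda=Af^*$, $\mu=Af$ and $L_f=P_f(y)/P_{f^*}(y)$. Since $\lambda_i,\mu_i\le I/N$, we have $(\sqrt{\lambda_i}+\sqrt{\mu_i})^2\le4I/N$. Thus
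$$\mathbb E_y\sqrt{L_f}=\prod_i\sum_{r\ge0}e^{-(\lambda_i+\mu_i)/2}\frac{(\lambda_i\mu_i)^{r/2}}{r!}=e^{-\frac12\sum_i(\sqrt{\lambda_i}-\sqrt{\mu_i})^2}\le e^{-Q(f)/8}.$$
By Kraft's inequality, the sum
$$S=\sum_{f\in\Gamma}e^{Q(f)/8}\,e^{-\operatorname{pen}(f)}\sqrt{L_f}$$
has mean at most $1$, so $\mathbb E_y\log S\le0$ by Jensen's inequality.

The estimator $\hat f$ maximizes $e^{-\operatorname{pen}(f)}\sqrt{L_f}$. Keeping only its term in $S$ gives $S\ge e^{Q(\hat f)/8}e^{-\operatorname{pen}(g)}\sqrt{L_g}$. Taking logarithms and expectations,
$$\mathbb E_yQ(\hat f)\le8\operatorname{pen}(g)-4\,\mathbb E_y\log L_g .$$

Now take $\mu=Ag$. Zero rows of $A$ do not affect $L_g$. Summing over the other rows, and using $\log t\le t-1$ and (P), we get
$$-\mathbb E_y\log L_g=\sum_i\Big(\lambda_i\log\frac{\lambda_i}{\mu_i}-\lambda_i+\mu_i\Big)\le\sum_i\frac{(\lambda_i-\mu_i)^2}{\mu_i}\le\frac{Q(g)}c,$$
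where $0\log0=0$. Combine the last two displays and divide by $\sigma^2I$. ∎

**Proof of Theorem 1.** Let $k=\lfloor n/\log(m/n)\rfloor$. If $k=0$, then $\delta>2$ and there is nothing to prove. Otherwise $6/k\le\delta$ and $e^n\ge m/n\ge4$.

Take $v_j=e_j-f^*/I$, where $e_1,\dots,e_m$ is the standard basis. Then $\|v_j\|^2\le2$, and every $x_f$ lies in the convex hull of the $v_j$.

The number of multisets of $k$ indices is the coefficient of $t^k$ in $(1-t)^{-m}$. Take $t=n/m\le1/2$, so that $(1-t)^{-1}\le e^{2t}$. Then
$$|T_k|\le t^{-k}(1-t)^{-m}\le e^{n}\,e^{2n}.$$
By Lemma 2 and a union bound, $M$ preserves every point of $T_k\cup\{x_g\}$, except with probability at most
$$2(e^{3n}+1)e^{-5n}\le4e^{-2n}\le e^{-n}.$$
When it does, and (P) holds, Lemmas 3 and 4 give
$$\mathbb E_yR(\hat f)\le2\,\mathbb E_y\|Mx_{\hat f}\|^2+\frac6k\le\frac8c\|Mx_g\|^2+\frac{16\operatorname{pen}(g)}{\sigma^2I}+\delta .$$
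Finally, $\|Mx_g\|^2\le\frac32R(g)$. ∎

## 4. Recovering the statements of [1]

### Theorem A

Choose $g$ to minimize $R^*$ over $\Gamma$. This choice does not depend on $A$, and the hypothesis of Theorem A implies (P). Theorem 1 gives
$$\mathbb E_yR(\hat f)\le\max\Big(\frac{12}c,\frac8{\sigma^2}\Big)\min_\Gamma R^*+\delta,$$
with failure probability at most $e^{-KN}$, where $K=\sigma^4/40$.

For every $p$ we have $\sigma^{-4}\le16\zeta_p^4$, and hence $1/n\le640\,\zeta_p^4/N$. Therefore
$$\delta\le\frac{7680\,\zeta_p^4\log(640\,\zeta_p^4m/N)}{N}.$$
Theorem A follows for any $c_2\ge640$, including its dependence on $p$ and its logarithm of $m/N$. ∎

### Compressible signals

Let $m\ge2$, let $W$ be an $m\times m$ orthogonal matrix, and let $c>0$. As in [1], assume that $f^*$ belongs to
$$\mathcal C=\{f\in\Delta: f_j\ge cI\text{ for all }j\}.$$
Assume also that, for some $C,\rho,\alpha>0$ and each $1\le s\le m$, the best $s$-term approximation of $\theta^*=W^{\mathsf T}f^*$ has squared error at most $C\rho^2I^2s^{-2\alpha}$.

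**Corollary 5.** *There are a finite set $\Gamma$ and a penalty satisfying Kraft's inequality, depending only on $W$, $I$ and $c$, such that with probability at least $1-e^{-n}$,*
$$\mathbb E_yR(\hat f)\le\min_{1\le s\le m}\left[\frac{12}c\Big(C\rho^2s^{-2\alpha}+\frac sm\Big)+\frac{48\,s\log_2m}{\sigma^2I}\right]+\delta .$$

*Proof.* We quantize and project, as in [1]. Let $\Theta$ be the set of vectors in $[-I,I]^m$ whose coordinates are integer multiples of $I/\sqrt m$. Put
$$w(\theta)=1+\|\theta\|_0\log(2m^{3/2}),$$
where $\|\theta\|_0$ counts nonzero coordinates. Each coordinate has at most $2\sqrt m$ nonzero values, so
$$\sum_{\theta\in\Theta}e^{-w(\theta)}\le e^{-1}(1+1/m)^m\le1 .$$
Let $\Pi$ be the Euclidean projection onto the closed convex set $\mathcal C$. Define
$$\Gamma=\Pi(W\Theta),\qquad \operatorname{pen}(f)=\min\{w(\theta):\theta\in\Theta,\ \Pi(W\theta)=f\}.$$
This penalty satisfies Kraft's inequality.

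Fix the $s$ attaining the minimum in the statement. Keep the $s$ coordinates of $\theta^*$ largest in absolute value, round them toward zero to multiples of $I/\sqrt m$, and set the others to zero. Since $\|\theta^*\|\le I$, this gives a vector $\theta\in\Theta$.

Put $g=\Pi(W\theta)$. The map $\Pi$ is $1$-Lipschitz and fixes $f^*$, so
$$R(g)\le C\rho^2s^{-2\alpha}+\frac sm .$$
Also $\operatorname{pen}(g)\le w(\theta)\le3s\log_2m$. Since $g\in\mathcal C$, condition (P) always holds. Apply Theorem 1. ∎

Theorem 3 of [1] asserts the bound
$$O(N)\min_s\Big[s^{-2\alpha}+\frac sm+\frac{s\log_2m}I\Big]+O\Big(\frac{\log(m/N)}N\Big),$$
with $1\le s\le N/(2c_4\zeta_p^4\log_2m)$ and constants depending only on $p,\rho,C,c$. It follows from Corollary 5, because $\delta=O_p(\log(m/N)/N)$ for $N\le m/2$. If $N>m/2$ or $s>m$, the term $O(N)\,s/m$ makes the asserted bound trivial.

### The uniform bound on the $\ell_1$ ball

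The same argument also proves the inequality that [1] imports from [4], although we did not need it. Apply Lemma 3 to the $2m$ vectors $\pm2e_j$, and repeat the count in the proof of Theorem 1 with $2m$ in place of $m$. With probability at least $1-e^{-n}$, all $u,v$ in the unit $\ell_1$ ball then satisfy
$$\|u-v\|^2\le2\|M(u-v)\|^2+\frac{24\log(2m/n)}{n}.$$
This gives the first assertion of [1, Theorem 1] with $c_1=1/640$ and $c_2=1280$. In particular, one value of $c_2$ serves in both theorems, as it does in [1].
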